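\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,booktabs}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\rH{\mathrm{H}}
\def\Aut{\mathrm{Aut}}
\def\Gal{\mathrm{Gal}}
\def\Pic{\mathrm{Pic}}
\def\Ext{\mathrm{Ext}}
\def\cd{\mathrm{cd}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cha}{char}

\title{On the Fields of Moduli of Curves of Arbitrary Genus}
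\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a perfect field. For every $g\geq 2$, we determine the Zariski closure in $M_g$ of the set of curves over $\bar k$ that have no model over their field of moduli. It consists of the curves with an automorphism of prime order $p$ of an explicit numerical type, where $p$ runs over the primes with $\cd_p(k)\geq 2$. For $k=\bQ$, these are the automorphisms of order $p$ that are $p$-th powers of homeomorphisms without fixed points. The proof rests on a neutrality criterion for representations of arbitrary finite groups.
\end{abstract}

\maketitle

\section{Introduction}
Fix a perfect field $k$ of any characteristic and an algebraic closure $K$. Let $C$ be a smooth projective curve of genus $g\geq 2$ over $K$. An intermediate field $K/F/k$ is a \emph{field of definition} of $C$ if $C$ is the base change of a curve over $F$.

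\subsection{Field of Moduli}
The elements $\sigma\in\Gal(K/k)$ with $C^\sigma\cong C$ form an open subgroup, whose fixed field $k_C$ is the \emph{field of moduli} of $C$. It lies in every field of definition, and we say that $C$ \emph{descends} if it is one. By a theorem of Weil \cite{Wei56}, curves without automorphisms descend. Earle \cite{Ear71} and Shimura \cite{Shi72} found the first curves that do not. This paper is about the set
\[
N_g(k)=\{[C]\in M_g(K)\mid C\text{ does not descend}\}.
\]

The obstruction to descent is the residue gerbe $\cG_C$ of the moduli stack at $[C]$; see \cite{DE99,BV24}. Bragg and Lieblich \cite{BL24} proved that every finite \'etale gerbe arises as the residue gerbe of some curve, so the obstruction for an individual curve can be arbitrarily complicated. We show that the Zariski closure of $N_g(k)$ nevertheless has a simple description.

\subsection{Previous Results on Curves}
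The problem has mostly been studied one family at a time: genus $2$ in \cite{Mes91,CQ05}, hyperelliptic curves in \cite{Hug07}, and plane curves in \cite{Bre-plane}. Yang \cite{Yan26} recently treated genus $6$ by going through the strata of $M_6$. One result of that paper is that bielliptic curves of genus $6$ descend. Another is that a curve on a smooth quintic del Pezzo surface descends unless its automorphism group is $C_2$ or $D_{10}$; the existence of exceptions with group $C_2$ is left open there. For $k=\bR$, the curves that do not descend are called pseudoreal, and \cite{AQR17} classifies their automorphism groups in low genus.

Some sufficient conditions are available in every genus. D\`ebes and Emsalem \cite{DE99} showed that $C$ descends if the canonical model of $C/\Aut(C)$ has a rational point, and Artebani and Quispe \cite{AQ12} deduced that curves of odd signature descend. The result closest to ours is due to Bresciani, Vistoli and Yang \cite[Theorem~8.2]{BVY26}: if $\Aut(C)$ is \emph{cyclic} of order prime to $\cha k$, and $p\nmid g(C)-g(C/C_p)$ for each subgroup $C_p$ of prime order $p$, then $C$ descends. In the opposite direction, Lopez \cite{Lop26} computed the Brauer classes of the stacks of cyclic covers of curves of genus $0$.

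\subsection{Our Results}
Let $\Sigma(k)$ be the set of primes $p$ for which the cohomological dimension $\cd_p(k)$ is at least $2$. It contains every prime if $k$ is a number field or a $p$-adic field, it is $\{2\}$ for $k=\bR$, and it never contains $\cha k$.

\begin{defi}\label{def:obstructive}
An automorphism $\tau$ of $C$ of prime order $p\neq\cha k$ is \emph{obstructive} if, for every $p$-th root of unity $\zeta\neq1$, the prime $p$ divides both of the following numbers:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the number of fixed points at which $\tau$ acts on the tangent line by $\zeta$;
\item the multiplicity of $\zeta$ as an eigenvalue of $\tau$ on $\rH^1(C,\cO_C)$.
\end{enumerate}
\end{defi}

An involution is obstructive exactly when $g(C/\tau)\equiv g\pmod 2$. Over $\bC$, an automorphism of order $p$ is obstructive exactly when it is the $p$-th power of a homeomorphism without fixed points (Proposition~\ref{prop:topological}).

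\begin{mainthm}\label{thm:main}
Let $k$ be a perfect field and $g\geq2$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A curve of genus $g$ over $K$ descends unless it has an obstructive automorphism of order $p\in\Sigma(k)$.
\item The locus of curves with such an automorphism is equal to the Zariski closure of $N_g(k)$ in $M_g$.
\item The irreducible components of this closure are the following.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $2\in\Sigma(k)$, there is one for each $h\equiv g\pmod 2$ with $0\leq h\leq (g+1)/2$. It is the locus of double covers of curves of genus $h$, and has dimension $2g-1-h$.
\item For odd $p\in\Sigma(k)$, there is one for each tuple of non-negative integers $u$, $(\nu_c)_{c\in(\bZ/p)^\times}$ with
\[
g-1=p^2u+\binom p2\sum_c\nu_c,\qquad \sum_c c\,\nu_c\equiv0\pmod p,
\]
taken up to multiplication of the indices by $(\bZ/p)^\times$. It is the locus of covers $y^p=f$ of curves of genus $pu+1$ such that $\ord f\equiv c\pmod p$ at exactly $p\nu_c$ points, and has dimension $3pu+p\sum_c\nu_c$.
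\end{enumerate}
\end{enumerate}
\end{mainthm}

Part (i) makes no assumption on $\Aut(C)$, which may be non-abelian or wild. An obstructive $\tau$ satisfies $p\mid g-g(C/\tau)$, so the theorem of Bresciani, Vistoli and Yang quoted above holds for all curves. Part (ii) says that no smaller closed subset of $M_g$ could be used in (i). It does not say that every curve in this subset fails to descend; many do descend, for instance by \cite{Hug07}.

Over a number field, the closure has dimension $2g-1$ for even $g$ and $2g-2$ for odd $g$. Table~\ref{tab:components} lists its components in low genus.

\begin{table}[ht]
\centering
\caption{Components of the closure of $N_g(\bQ)$. The triple $(p,h,r)$ denotes cyclic covers of degree $p$ of a curve of genus $h$ with $r$ branch points. For $(3,1,6)$ one has $\nu_1=\nu_2=1$.}
\label{tab:components}
\begin{tabular}{lll}
\toprule
$g$ & Components & Dimensions\\
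\midrule
$2$ & $(2,0,6)$ & $3$\\
$3$ & $(2,1,4)$ & $4$\\
$4$ & $(2,0,10)$, $(2,2,2)$ & $7$, $5$\\
$5$ & $(2,1,8)$, $(2,3,0)$ & $8$, $6$\\
$6$ & $(2,0,14)$, $(2,2,6)$ & $11$, $9$\\
$7$ & $(2,1,12)$, $(2,3,4)$, $(3,1,6)$ & $12$, $10$, $6$\\
\bottomrule
\end{tabular}
\end{table}

Part (i) comes from a statement that is not specific to curves. Following \cite{BVY26}, a representation $V$ of a finite group $G$ is \emph{neutral} if every form of $BG$ that carries a form of $V$ has a rational point. Criteria for diagonalizable groups are given in \cite{BVY26,BY26}, and faithful neutral representations of dimension at most $3$ in characteristic $0$ are classified in \cite{BY26}. The next criterion applies to all groups in all dimensions.

\begin{mainthm}\label{thm:neutral}
Let $V$ be a finite-dimensional representation of a finite group $G$ over $K$. Suppose that every element of prime order $p\neq\cha K$ has an eigenvalue $\zeta\neq 1$ whose multiplicity is prime to $p$. Then $V$ is neutral.
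\end{mainthm}

The same methods identify the genera in which Yang's theorem on bielliptic curves remains true.

\begin{mainthm}\label{thm:bielliptic}
Let $\cha k=0$ and $g\geq6$. All bielliptic curves of genus $g$ over $K$ descend if and only if $p^2\nmid 2g-2$ for every $p\in\Sigma(k)$. For a number field $k$, this means that $2g-2$ is squarefree.
\end{mainthm}

To prove descent, we pass to a minimal subgerbe of $\cG_C$, whose inertia is nilpotent by the Frattini argument. After an extension of degree prime to $p$, determinants of eigenspaces give line bundles. These force the Sylow $p$-subgroup first to be abelian and then to be trivial. The use of such determinants together with Hilbert's Theorem 90 is taken from \cite{BVY26}, and a related passage from Sylow subgroups to neutrality appears in \cite[Corollary~A.6]{Bre-plane}.

For the converse, we let a non-split extension of a Galois group act on a stable curve, and we smooth this curve equivariantly over a large field. The idea of producing counterexamples from non-split extensions goes back to Earle and Shimura; see also \cite[Theorem~4]{Bre-structure} and \cite{BL24}.

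\subsection{Structure of the paper}
Section~\ref{sect:preliminary} translates gerbes into the language of group extensions. Section~\ref{sect:classification} lists the obstructive automorphisms and studies their loci in $M_g$. Curves that do not descend are constructed in Section~\ref{sect:gerbes}. Section~\ref{sect:neutral}, which depends only on Section~\ref{sect:preliminary}, contains the neutrality criterion and Theorem~\ref{thm:neutral}. Theorems~\ref{thm:main} and~\ref{thm:bielliptic} and some applications are proved in Section~\ref{sect:proof}.

\subsection{Convention}
We write $\Gamma_F$ for the absolute Galois group of a field $F$, and $\mu_n$ for the group of $n$-th roots of unity in its separable closure. Homomorphisms, splittings and cocycles of profinite groups are continuous.

\section{Preliminary on gerbes}\label{sect:preliminary}
The material in this section is standard.

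\subsection{Gerbes and semilinear actions}
Let $F$ be a field with separable closure $\bar F$. A \emph{gerbe sequence} over $F$ is an exact sequence of profinite groups
\begin{equation}\label{eq:gerbe}
1\to G\to E\to\Gamma_F\to1
\end{equation}
with $G$ finite. The fundamental group of a finite \'etale gerbe $\cG$ over $F$, based at an $\bar F$-point with automorphism group $G$, fits into such a sequence. The gerbe is \emph{neutral}, meaning that $\cG(F)\neq\emptyset$, if and only if the sequence splits.

Let $S\subset E$ be a closed subgroup. A \emph{semilinear representation} of $S$ is a finite-dimensional $\bar F$-vector space with an additive action of $S$ that has open stabilizers and satisfies $s(\lambda v)=s(\lambda)s(v)$. The subgroup $S\cap G$ acts linearly. The fibre of a vector bundle on $\cG$ is a semilinear representation of $E$.

Similarly, a \emph{semilinear action} of $E$ on a quasi-projective $\bar F$-scheme is an action covering the Galois action on $\bar F$. We require that some open subgroup meeting $G$ trivially act through a model of the scheme over the corresponding finite extension of $F$.

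For a curve $C$ over $K$ of genus at least $2$, the pairs $(\sigma,\varphi)$ with $\sigma\in\Gamma_k$ and $\varphi\colon C^\sigma\cong C$ form a group $E_C$ acting semilinearly on $C$. The gerbe sequence of $\cG_C$ is
\begin{equation}\label{eq:residue}
1\to\Aut(C)\to E_C\to\Gamma_{k_C}\to1.
\end{equation}
By Weil descent, a field $K/F/k_C$ is a field of definition if and only if \eqref{eq:residue} splits over $\Gamma_F$.

\begin{lemm}\label{lem:non-descent}
Let $K/F/k$ be an intermediate field and $1\to A\to E\to\Gamma_F\to1$ a non-split gerbe sequence. If $E$ acts semilinearly on $C$ and $A\to\Aut(C)$ is an isomorphism, then $C$ does not descend.
\end{lemm}

\begin{proof}
The action shows that $k_C\subset F$, and it identifies $E$ with the inverse image of $\Gamma_F$ in $E_C$. So $C$ has no model over $F$, and hence none over $k_C$.
\end{proof}

\subsection{Large fields}
A field $F$ is \emph{large} if the $F$-points of a smooth irreducible $F$-variety are Zariski dense as soon as there is one \cite{Pop96}. By a theorem of Colliot-Th\'el\`ene and Jarden \cite{Jar03}, a field whose absolute Galois group is pro-$p$ is large.

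\begin{lemm}\label{lem:field}
Let $p\in\Sigma(k)$. There are a large field $K/F/k$ containing $\mu_p$, a cyclic extension $F'/F$ of degree $p$, and a non-zero class $\alpha\in\rH^2(F,\mu_p)$ that vanishes over $F'$.
\end{lemm}

\begin{proof}
Let $F_0$ be the fixed field of a Sylow pro-$p$ subgroup of $\Gamma_k$. Then $\mu_p\subset F_0$ and $\cd_p(F_0)\geq2$, so $\rH^2(F_0,\mu_p)\neq0$ by \cite[I.3.3 and I.4.1]{Ser97}. A non-zero class dies in some finite tower of cyclic extensions of degree $p$. Let $F$ be the last field of the tower over which it is non-zero, and $F'$ the next one. Since $\Gamma_F$ is pro-$p$, the field $F$ is large.
\end{proof}

\section{The classification of obstructive automorphisms}\label{sect:classification}

\subsection{Numerical classification}
Let $p\neq\cha k$ be a prime, and let $\mu_p$ act faithfully on $C$ with quotient $\pi\colon C\to X$ of genus $h$. A fixed point has \emph{class} $c\in\{1,\dots,p-1\}$ if $\mu_p$ acts on its tangent line by the character $\rho$ with $\rho(\zeta)^c=\zeta$. Let $n_c$ be the number of fixed points of class $c$, and $r=\sum_c n_c$. The \emph{type} of the action is
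\[
\theta=(p;h;n_1,\dots,n_{p-1}),\qquad\text{and}\qquad 2g-2=p(2h-2)+(p-1)r.
\]

Write $K(C)=K(X)(y)$ with $y(\zeta x)=\zeta y(x)$, and put $f=y^p\in K(X)$. A point $z\in X$ lies under a fixed point of class $c$ exactly when $\ord_zf\equiv c\pmod p$. For $1\leq j\leq p-1$, the regular functions in $K(X)y^j$ form an eigensheaf of $\pi_*\cO_C$. It is a line bundle without global sections, of degree $\sum_z\lfloor j\ord_z(f)/p\rfloor$. By Riemann--Roch, the non-trivial eigenspaces of $\rH^1(C,\cO_C)$ therefore have dimensions
\begin{equation}\label{eq:CW}
m_j=h-1+\sum_cn_c\Bigl\{\frac{jc}p\Bigr\},\qquad 1\leq j\leq p-1,
\end{equation}
where braces denote the fractional part. This is the Chevalley--Weil formula. We call $\theta$ \emph{obstructive} if $p$ divides every $n_c$ and every $m_j$, in agreement with Definition~\ref{def:obstructive}.

\begin{lemm}\label{lem:types}
A type is obstructive if and only if $n_c=p\nu_c$ for integers $\nu_c$ and, with $\nu=\sum_c\nu_c$, one of the following holds for some integer $u\geq0$.
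\begin{enumerate}[label=\textnormal{(\Roman*)}]
\item $h=pu+1$ and $\sum_cc\,\nu_c\equiv0\pmod p$. In this case $\nu\neq1$ and $g=1+p^2u+\binom p2\nu$.
\item $p=2$, $h=2u$ and $\nu$ is odd. In this case $g=4u+\nu-1$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $n_c=p\nu_c$, then \eqref{eq:CW} gives $m_j\equiv h-1+j\sum_cc\,\nu_c\pmod p$. For odd $p$, taking $j=1,2$ shows that these all vanish exactly in case (I). For $p=2$, the only condition is that $h-1+\nu=g-h$ be even. The formulas for $g$ follow from Riemann--Hurwitz.
\end{proof}

\subsection{Topological description}
The next result explains the definition, but is not used in the proofs of the main theorems. Orientation-reversing square roots of involutions were studied earlier in \cite{Zar79,Cos96}.

\begin{prop}\label{prop:topological}
An automorphism $\tau$ of prime order $p$ of a complex curve $C$ is obstructive if and only if $\tau=\sigma^p$ for a homeomorphism $\sigma$ of $C(\bC)$ without fixed points.
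\end{prop}

\begin{proof}
Identify $\tau$ with $e^{2\pi i/p}\in\mu_p$, so that the local monodromy at a branch point of class $c$ is $\tau^c$. Suppose that $\sigma$ exists. No generator of $\langle\sigma\rangle\cong\bZ/p^2$ has a fixed point, so $\langle\sigma\rangle/\langle\tau\rangle$ acts freely on $X$. Let $Y$ be the quotient. Then $C\to Y$ is a cyclic cover with $\nu=r/p$ branch points, and $2-2h=p\chi(Y)$.

If $\sigma$ preserves the orientation, then it preserves the classes of the fixed points, so $n_c=p\nu_c$. Moreover $\chi(Y)$ is even, so $h\equiv1\pmod p$. The product of the local monodromies on $Y$ is trivial, which gives $\sum_cc\,\nu_c\equiv0\pmod p$. We are therefore in case (I).

If $\sigma$ reverses the orientation, then $p=2$ and $Y$ is a connected sum of $h+1$ real projective planes. The complement of the branch points has fundamental group
\[
\langle a_0,\dots,a_h,x_1,\dots,x_\nu\mid a_0^2\cdots a_h^2\,x_1\cdots x_\nu\rangle.
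\]
The monodromy sends each $a_i$ to $\sigma^{\pm1}$ and each $x_i$ to $\tau$. Hence $h+1+\nu$ is even, and $\tau$ is obstructive.

Conversely, in case (I) take an oriented surface of genus $u+1$ with $\nu$ punctures. Define a surjection from its fundamental group to $\bZ/p^2$ by sending the handle generators to $1$ and, for each $c$, the loops around $\nu_c$ of the punctures to $pc$. In case (II), map the group displayed above onto $\bZ/4$ by $a_i\mapsto1$, $x_i\mapsto2$. In both cases the associated branched cover is orientable. The generator $1$ of its deck group has no fixed point, and its $p$-th power has the same type as $\tau$. By Nielsen's theorem \cite{Nie37}, actions of the same type are topologically conjugate.
\end{proof}

\subsection{Loci of cyclic covers}\label{sect:loci}
Let $\cH_\theta$ be the stack over $K$ of smooth curves with a $\mu_p$-action of type $\theta$. It is a smooth Deligne--Mumford stack of dimension $3h-3+r$, finite over the moduli stack of curves, with tangent space $\rH^1(C,T_C)^{\mu_p}$ at $C$. It is also irreducible. In characteristic $0$ this follows from Nielsen's theorem; see \cite{Cor87}. The general case follows because $\cH_\theta$ extends to a fibrewise dense open substack of a smooth proper stack over $\bZ[1/p,\mu_p]$; see \cite{ACV03,BR11}. Thus the image $M(\theta)\subset M_g$ of $\cH_\theta$ is closed and irreducible, of dimension $3h-3+r$.

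We need the automorphism group of a general member of $M(\theta)$. In characteristic $0$ it can be read off from \cite{Cor87}; we give an argument that works in all characteristics.

Let $A$ be a finite group of order invertible in $k$. Let $\cC\to T$ be a family of smooth curves of genus $g$ over a smooth irreducible variety, with an action of $A$ that is faithful on each fibre. We call the family \emph{complete} if the Kodaira--Spencer map at every $t\in T(K)$ has image $\rH^1(\cC_t,T_{\cC_t})^A$.

\begin{lemm}\label{lem:generic}
If $\cC\to T$ is complete and $|A|<g-1$, then $\Aut(\cC_t)=A$ for all $t$ in a dense open subset of $T$.
\end{lemm}

\begin{proof}
The automorphism scheme of $\cC\to T$ is finite and unramified. After shrinking $T$ it is flat, hence \'etale. Let $C=\cC_t$ and suppose that $\sigma\in\Aut(C)\setminus A$. Then $\sigma$ extends along every tangent vector at $t$, so it fixes $\rH^1(C,T_C)^A$ pointwise. Hence $\sum_{a\in A}\sigma a=\sum_{a\in A}a$ on $\rH^1(C,T_C)$. By Serre duality,
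\[
\sum_{a\in A}(\sigma a)^*q=\sum_{a\in A}a^*q\qquad\text{for all }q\in\rH^0(C,\omega_C^{2}).
\]
For a general $x\in C$, the divisor $D=\sum_{a\in A}(ax+\sigma ax)$ is reduced. Evaluating the identity at $x$ gives a non-trivial linear relation between the values of $q$ at the points of $D$. Thus $\rH^1(C,\omega_C^2(-D))\neq0$, that is,
\begin{equation}\label{eq:special}
\rH^0(C,\omega_C^{-1}(D))\neq0.
\end{equation}
This forces $2|A|=\deg D\geq2g-2$, a contradiction.
\end{proof}

\begin{coro}\label{cor:generic}
If $\theta$ is obstructive, a general member of $M(\theta)$ has automorphism group $\mu_p$.
\end{coro}

\begin{proof}
For odd $p$, Lemma~\ref{lem:types} gives $g-1\geq p(p-1)>p$. So Lemma~\ref{lem:generic} applies to an \'etale chart of $\cH_\theta$, unless $p=2$ and $(g,h)$ is $(2,0)$ or $(3,1)$. In these two cases, let $\tau$ be the involution and suppose that a general $C$ has an automorphism $\sigma\notin\langle\tau\rangle$.

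We claim that $\sigma$ commutes with $\tau$. This is clear for $g=2$. For $g=3$, \eqref{eq:special} says that $(x+\tau x)+\sigma(x+\tau x)$ is canonical for general $x$. Now $\omega_C$ is the pullback of a line bundle of degree $2$ on the genus one curve $X$, so $\sigma(x+\tau x)$ is linearly equivalent to a general fibre of $\pi$. A general fibre does not move, because $\pi^*\colon\Pic(X)\to\Pic(C)$ has finite kernel and $C$ has at most one $g^1_2$. Hence $\sigma$ permutes the fibres of $\pi$, and the claim follows.

So $\sigma$ induces a non-trivial automorphism of $X$ preserving the branch locus. But by a dimension count, no non-trivial automorphism preserves six general points of $\bP^1$ or four general points of a curve of genus one.
\end{proof}

\section{Non-neutral residue gerbes}\label{sect:gerbes}

\subsection{Equivariant smoothing}
An action of a finite group on a nodal curve is \emph{balanced} if it is free on a dense open subset, and the stabilizer of each node preserves the two branches and acts on their tangent lines by inverse characters.

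\begin{prop}\label{prop:smoothing}
Let $K/F/k$ be a large field, and let $1\to A\to E\to\Gamma_F\to1$ be a gerbe sequence with $|A|$ invertible in $k$. Suppose that $E$ acts semilinearly on a stable curve $C_0$ of genus $g$ over $K$, and that the action of $A$ is balanced. Then $C_0$ is a fibre of a family of stable curves $\cC\to T$ with fibrewise faithful $A$-action, over a smooth irreducible variety, with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For a Zariski dense set of $t\in T(K)$, the action of $A$ on $\cC_t$ extends to a semilinear action of $E$.
\item The open set $T^\circ$ of smooth fibres is non-empty, and the family is complete over $T^\circ$.
\item If $A=\mu_p$, then for each $c$ the smooth fibres have as many fixed points of class $c$ as the smooth locus of $C_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V=\rH^0(C_0,\omega_{C_0}^3)$, and let $H$ be the Hilbert scheme of tricanonically embedded stable curves of genus $g$ in $\bP(V^\vee)$. It is quasi-projective and smooth \cite[Corollary~1.7]{DM69}. The group $E$ acts semilinearly on $V$, hence on $H$ and on its universal curve, and it fixes the point $t_0=[C_0]$.

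Since $|A|$ is invertible, the fixed scheme $H^A$ is smooth. Let $T$ be its connected component through $t_0$, and let $\cC\to T$ be the universal curve. Automorphism schemes of stable curves are finite and unramified, so the locus in $T$ where a given element of $A$ acts trivially is open and closed. Hence $A$ acts faithfully on every fibre.

(i) The group $E$ preserves $T$ and acts on it through $\Gamma_F$. This defines a model of $T$ over $F$, whose $F$-points are the points of $T(K)$ fixed by $E$. One of them is $t_0$, and $F$ is large, so they are Zariski dense. The fibre over each of them is stable under $E$.

(ii) For $t\in T(K)$, consider the $A$-equivariant maps
\[
T_tH\longrightarrow\Ext^1(\Omega_{\cC_t},\cO_{\cC_t})\longrightarrow\bigoplus_{x\text{ node}}T_{x'}\otimes T_{x''},
\]
where $T_{x'},T_{x''}$ are the tangent lines to the branches at $x$. Both maps are surjective \cite[\S1]{DM69}, and they remain so after taking $A$-invariants. Since $T_tT=(T_tH)^A$, the first map gives completeness.

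At $t=t_0$, the action is balanced, so the last space contains an invariant vector with all components non-zero. Lift it to $T_{t_0}T$, and extend the lift to a formal arc in $T$. This arc smooths every node, so $T^\circ\neq\emptyset$.

(iii) Work over the completed local ring $R$ of $T$ at $t_0$. Every fixed point of the generic fibre specializes to a fixed point of $C_0$. Near a smooth fixed point of $C_0$, the fixed scheme is \'etale over $R$ and the tangent character is constant. Near a fixed node, the family is given formally by $vw=s$ with $0\neq s\in R$, where $\mu_p$ acts on $v$ and $w$ by non-trivial characters. There the fixed scheme is $v=w=s=0$, which misses the generic fibre. This proves (iii) for the generic fibre, and the type is constant on $T^\circ$.
\end{proof}

\subsection{Stable curves}\label{sect:stable}
Fix $p\in\Sigma(k)$ and take $F$, $F'$, $\alpha$ as in Lemma~\ref{lem:field}. The class $\alpha$ defines a non-split central extension
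\begin{equation}\label{eq:alpha}
1\to\mu_p\to E_\alpha\to\Gamma_F\to1.
\end{equation}
The inverse image $E'$ of $\Gamma_{F'}$ is normal of index $p$, and we fix an isomorphism of extensions $E'\cong\mu_p\times\Gamma_{F'}$. We also fix $e\in E_\alpha\setminus E'$.

If $Z$ is a curve over $F'$ with an action of $\mu_p$, then $E'$ acts semilinearly on $Z_K$. Therefore $E_\alpha$ acts semilinearly on the \emph{induced curve}
\[
E_\alpha\times^{E'}Z_K=Z_K\sqcup eZ_K\sqcup\dots\sqcup e^{p-1}Z_K,
\]
a disjoint union of Galois conjugates of $Z_K$. Since $\mu_p$ is central in $E_\alpha$ and contained in $F$, this action preserves the class of each fixed point of $\mu_p$.

\begin{prop}\label{prop:stable}
Let $\theta=(p;h;n_1,\dots,n_{p-1})$ be an obstructive type of genus $g\geq2$. There is a non-split gerbe sequence $1\to\mu_p\to E\to\Gamma_F\to1$ and a semilinear action of $E$ on a stable curve $C_0$ of genus $g$, such that the action of $\mu_p$ is balanced and has exactly $n_c$ smooth fixed points of class $c$.
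\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lem:types}. We first construct $E$, acting on a connected nodal curve $B$ of arithmetic genus $g-p^2u$ with the required fixed points. We also find an $E$-stable set $O\subset B$ of $p^2$ smooth points on which $\mu_p$ acts freely.

\emph{Case} (I). Put $E=E_\alpha$. Let $c_1,\dots,c_\nu$ be a list in which each $c$ occurs $\nu_c$ times, and choose distinct elements $a_0,\dots,a_\nu\in F^\times$. Let $Z$ be the smooth projective curve
\[
y^p=t\prod_{i=1}^{\nu}(t-a_i)^{c_i}.
\]
As $\sum_ic_i\equiv0\pmod p$, the points $x_0$ and $x_\infty$ over $t=0$ and $t=\infty$ are fixed points of classes $1$ and $p-1$. Both are fixed by all of $E'$. The curve $Z$ has genus $(p-1)\nu/2$.

In the induced curve, glue $\gamma x_0$ to $\gamma ex_\infty$ for every $\gamma\in E/E'$. The result $B$ is a cycle of $p$ conjugates of $Z$, of arithmetic genus $1+\binom p2\nu$. The gluing is $E$-equivariant, the action of $\mu_p$ is balanced, and there remain $p\nu_c$ smooth fixed points of class $c$. Let $O$ be the $E$-orbit of a point of $Z_K$ over $t=a_0$. It has $p$ points on each component.

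\emph{Case} (II). Here $\alpha$ is the class of a conic $Q$ over $F$ with $Q(F)=\emptyset$ and $Q_{F'}\cong\bP^1$. Choose distinct closed points $z_0,\dots,z_\nu\in Q$ of degree $2$. Let $B\to Q_K$ be the double cover branched at the $2\nu$ points over $z_1,\dots,z_\nu$; it has genus $\nu-1$.

A double cover of $\bP^1_K$ is determined by its branch locus. Hence the semilinear automorphisms of $B$ that lift the Galois action on $Q_K$ form an extension $E$ of $\Gamma_F$ by $\mu_2$. A splitting would descend $B$ to a double cover of $Q$, whose anti-invariant eigensheaf would be a line bundle of odd degree $-\nu$. There is no such line bundle on $Q$, so $E$ is not split. Let $O$ be the set of four points over $z_0$.

\emph{Attaching tails.} If $u=0$, put $C_0=B$. Otherwise, choose a smooth projective curve $Y$ of genus $u$ over $F$ with a rational point $y_0$. Let $E$ act diagonally on $O\times Y_K$, and form $C_0$ by gluing $(o,y_0)$ to $o\in B$ for every $o\in O$. Then $C_0$ has arithmetic genus $g$, and $\mu_p$ permutes the tails freely.

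It remains to check stability. The components of $B$ are rational only in case (I) with $\nu=0$ and in case (II) with $\nu=1$. In these cases $g\geq2$ forces $u\geq1$, so each rational component contains at least four nodes.
\end{proof}

\begin{theo}\label{thm:dense}
If $\theta$ is an obstructive type with $p\in\Sigma(k)$, then $N_g(k)\cap M(\theta)$ is non-empty and Zariski dense in $M(\theta)$.
\end{theo}

\begin{proof}
Apply Proposition~\ref{prop:smoothing} to the curve of Proposition~\ref{prop:stable}. By part (iii) and Riemann--Hurwitz, the smooth fibres have type $\theta$. By part (ii), the morphism $T^\circ\to\cH_\theta$ is smooth, hence dominant. By Corollary~\ref{cor:generic}, $\Aut(\cC_t)=\mu_p$ on a dense open subset of $T^\circ$. Part (i) and Lemma~\ref{lem:non-descent} now give a Zariski dense set of $t$ for which $\cC_t$ does not descend.
\end{proof}

\section{Neutral representations of finite groups}\label{sect:neutral}
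In this section $F$ is an arbitrary field, and we fix a gerbe sequence \eqref{eq:gerbe} over $F$. For $\tau\in G$ of prime order $p\neq\cha F$, consider the open subgroup
\[
E_\tau=\{s\in E\mid s\tau=\tau s\text{ and }s\text{ acts trivially on }\mu_p\}.
\]

\begin{defi}
The element $\tau$ is \emph{visible} if it acts non-trivially on some one-dimensional semilinear representation of $E_\tau$.
\end{defi}

\begin{lemm}\label{lem:visible}
Suppose that $\tau$ has an eigenvalue $\zeta\neq1$ of multiplicity prime to $p$ on a semilinear representation $W$ of $E_\tau$. Then $\tau$ is visible.
\end{lemm}

\begin{proof}
Elements of $E_\tau$ commute with $\tau$ and fix $\zeta$, so they preserve the eigenspace $W_\zeta$. On its top exterior power, $\tau$ acts by $\zeta^{\dim W_\zeta}\neq1$.
\end{proof}

\begin{lemm}\label{lem:pro-p}
Let $p\neq\cha F$, let $S\subset E$ be a closed pro-$p$ subgroup with image $\Gamma_L\subset\Gamma_F$, and put $P=S\cap G$. If every element of order $p$ in $P$ is visible, then $P$ is abelian and $S\to\Gamma_L$ splits.
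\end{lemm}

\begin{proof}
A non-trivial finite normal subgroup of $S$ contains an element $\tau$ of order $p$ that is central in $S$. A pro-$p$ group acts trivially on $\mu_p$, so $S\subset E_\tau$ for such a $\tau$.

If $[P,P]\neq1$, choose $\tau$ in $[P,P]$. On any one-dimensional semilinear representation of $E_\tau$, the group $P$ acts by a character, so $\tau$ acts trivially. This contradicts visibility. Hence $P$ is abelian.

For the splitting, we may replace $S$ by a closed subgroup that surjects onto $\Gamma_L$ and meets $G$ in as few elements as possible. We must then show that $P=1$. If not, choose $\tau\in P$ central in $S$ of order $p$, and a semilinear representation $\bar Fv$ of $S$ on which $\tau$ acts non-trivially.

Write $s(v)=c(s)v$. Then $c\colon S\to\bar F^\times$ is a cocycle, and $c(as)=c(a)c(s)$ for $a\in P$. In particular $c(P)=\mu_n$ for a power $n>1$ of $p$, and $c^n$ comes from a cocycle of $\Gamma_L$. By Hilbert's Theorem 90, $c(s)^n=s(b)/b$ for some $b\in\bar F^\times$. After dividing $v$ by an $n$-th root of $b$, we may assume that $c$ takes values in $\mu_n=c(P)$. Every coset of $P$ in $S$ then contains an element fixing $v$. So the stabilizer of $v$ is a closed subgroup that surjects onto $\Gamma_L$ and does not contain $\tau$. This contradicts minimality.
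\end{proof}

\begin{theo}\label{thm:criterion}
Suppose that, for every prime $p$ with $\cd_p(F)\geq2$, all elements of order $p$ in $G$ are visible. Then \eqref{eq:gerbe} splits.
\end{theo}

The hypothesis makes sense because $\cd_p(F)\leq1$ for $p=\cha F$; see \cite[II.2.2]{Ser97}.

\begin{proof}
Visibility is inherited by closed subgroups. So we may replace $E$ by a closed subgroup that surjects onto $\Gamma_F$ and meets $G$ in as few elements as possible. Then no proper closed subgroup of $E$ surjects onto $\Gamma_F$, and we must show that $G=1$.

If $P$ is a Sylow subgroup of $G$, the Frattini argument gives $E=G\cdot N_E(P)$. By minimality $N_E(P)=E$. Thus all Sylow subgroups of $G$ are normal in $E$. Suppose that $G\neq1$, and write $G=P\times Q$, where $P\neq1$ is a Sylow $p$-subgroup and $Q$ is the product of the others. We claim that
\begin{equation}\label{eq:quotient}
1\to P\to E/Q\to\Gamma_F\to1
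\end{equation}
splits. The inverse image in $E$ of a complement then contradicts minimality.

If $\cd_p(F)\leq1$, every extension of $\Gamma_F$ by a $p$-group splits \cite[I.3.4, Proposition~16]{Ser97}. Otherwise, let $S$ be a Sylow pro-$p$ subgroup of $E$. Then $S\cap G=P$, and the image $\Gamma_L$ of $S$ is a Sylow subgroup of $\Gamma_F$. By Lemma~\ref{lem:pro-p}, $P$ is abelian, and the class of \eqref{eq:quotient} in $\rH^2(\Gamma_F,P)$ restricts to zero on $\Gamma_L$. Restriction to a Sylow pro-$p$ subgroup is injective on $p$-primary cohomology, so the class vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
A form of $BG$ over a field $F$ gives a gerbe sequence with kernel $G$. A form of $V$ gives a semilinear representation of $E$, on which the elements of $G$ satisfy the same condition on multiplicities as on $V$. By Lemma~\ref{lem:visible}, all elements of prime order different from $\cha F$ are visible. Now apply Theorem~\ref{thm:criterion}.
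\end{proof}

\section{Proof of the main theorems}\label{sect:proof}

\subsection{Curves of arbitrary genus}
Visibility now refers to the sequence \eqref{eq:residue}.

\begin{lemm}\label{lem:curve-visible}
If $\tau\in\Aut(C)$ has prime order $p\neq\cha k$ and is not obstructive, then it is visible.
\end{lemm}

\begin{proof}
The group $(E_C)_\tau$ permutes the fixed points of $\tau$. It therefore has the two semilinear representations
\[
\bigoplus_{\tau x=x}T_xC\qquad\text{and}\qquad\rH^1(C,\cO_C).
\]
The numbers in Definition~\ref{def:obstructive} are the multiplicities of the eigenvalues $\zeta\neq1$ of $\tau$ on these spaces. One of them is prime to $p$, so Lemma~\ref{lem:visible} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\cd_p(k_C)\leq\cd_p(k)$, part (i) follows from Lemma~\ref{lem:curve-visible} and Theorem~\ref{thm:criterion}. It says that $N_g(k)$ lies in the union of the finitely many closed sets $M(\theta)$, for $\theta$ obstructive of genus $g$ with $p\in\Sigma(k)$. By Theorem~\ref{thm:dense}, it is dense in each of them. This proves (ii).

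Each $M(\theta)$ is irreducible. If $M(\theta)\subset M(\theta')$, then a general member of $M(\theta)$ carries an action of type $\theta'$. Its automorphism group is $\mu_p$ by Corollary~\ref{cor:generic}, so $\theta'$ is obtained from $\theta$ by an automorphism of $\mu_p$. The components therefore correspond to the obstructive types modulo $(\bZ/p)^\times$. Lemma~\ref{lem:types} and the formula $\dim M(\theta)=3h-3+r$ give the list in (iii).
\end{proof}

\subsection{Bielliptic curves}

\begin{proof}[Proof of Theorem~\ref{thm:bielliptic}]
Let $C$ be bielliptic of genus $g\geq6$. By the Castelnuovo--Severi inequality, the bielliptic involution $\iota$ is unique, hence central in $E_C$. As in \cite{Yan26}, we use the line $\rH^0(C,\omega_C)^\iota$, which is a semilinear representation of $E_C$.

Suppose that $C$ does not descend. By Theorem~\ref{thm:criterion}, some $\tau$ of order $p\in\Sigma(k)$ is not visible. Then $\tau$ is obstructive and acts trivially on this line, so it induces a translation of $C/\iota$. If the translation is trivial, then $\tau=\iota$, so $g$ is odd and $4\mid 2g-2$. Otherwise $\tau$ has no fixed point, and Lemma~\ref{lem:types} gives $p^2\mid g-1$.

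Conversely, suppose that $p^2\mid2g-2$ for some $p\in\Sigma(k)$. If $p=2$, bielliptic involutions are obstructive and Theorem~\ref{thm:dense} applies. Assume that $p$ is odd, and use the notation of Section~\ref{sect:stable}. The integer $d=(2g-2)/p^2$ is even. Choose a monic separable polynomial $\varphi\in F[t]$ of degree $d$ with $\varphi(0)=1$, and let $Z$ be the smooth projective curve
\[
w^2=\varphi(y^p).
\]
It has genus $pd/2-1\geq2$. Let $\mu_p$ act by multiplication on $y$, and let $\iota$ change the sign of $w$. There are two points $x_0^\pm$ over $y=0$ and two points $x_\infty^\pm$ over $y=\infty$. All four are fixed by $E'$, and $\iota$ exchanges the signs.

In the induced curve, glue $\gamma x_0^\pm$ to $\gamma ex_\infty^\pm$ for every $\gamma\in E_\alpha/E'$. We obtain a stable curve $C_0$ with $p$ components and $2p$ nodes, of arithmetic genus
\[
p(pd/2-1)+p+1=g.
\]
The non-split extension $E_\alpha\times\langle\iota\rangle$ of $\Gamma_F$ by $A=\mu_p\times\langle\iota\rangle$ acts semilinearly on $C_0$, and the action of $A$ is balanced. Let $\cC\to T$ be given by Proposition~\ref{prop:smoothing}. The quotient $C_0/\iota$ is a cycle of rational curves, so $\rH^1(\cC_t,\cO)^\iota$ has dimension $1$ for all $t$, and the smooth fibres are bielliptic. Finally $|A|=2p<p^2\leq g-1$. By Lemmas~\ref{lem:generic} and~\ref{lem:non-descent}, some smooth fibre does not descend.
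\end{proof}

\subsection{Trigonal curves}

\begin{coro}
Let $\cha k=0$. Every trigonal curve of genus $g\geq5$ with $g\equiv1\pmod4$ and $g\not\equiv1,7\pmod9$ descends.
\end{coro}

\begin{proof}
Suppose that $\tau$ is obstructive of order $p$. The trigonal pencil is unique, so $\tau$ acts on its target $\bP^1$. This action is non-trivial, since otherwise $p=3$ and $h=0$, which Lemma~\ref{lem:types} excludes. Hence the fixed points of $\tau$ lie in two invariant fibres, and $r\leq6$. These fibres have degree $3$, so $r=0$ is possible only for $p=3$.

If $p=2$, then $h\equiv g\pmod 2$ gives $r=2g+2-4h\equiv0\pmod8$, which is impossible. If $p$ is odd, then $r=p\nu$ with $\nu\neq1$, so $p=3$ and $\nu\in\{0,2\}$. Then $g=1+9u+3\nu$ is congruent to $1$ or $7$ modulo $9$. Thus there is no obstructive automorphism, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Genus six}
Let $U\subset M_6$ be the open set of curves whose canonical model lies on a smooth quintic del Pezzo surface. We show that the exception with group $C_2$ in \cite{Yan26} does occur.

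\begin{coro}
Let $\cha k=0$ and $2\in\Sigma(k)$. The closure of $N_6(k)\cap U$ in $U$ is irreducible of dimension $9$. Its general member is a double cover of a curve of genus $2$, with automorphism group $C_2$.
\end{coro}

\begin{proof}
The closure of $N_6(k)$ is the union of the hyperelliptic locus and $M(\theta)$, where $\theta=(2;2;6)$. In view of Corollary~\ref{cor:generic}, it is enough to show that $M(\theta)$ meets $U$. The Wiman sextic belongs to $U$ and has a faithful action of $A_5$ \cite{DFL18}. By Riemann--Hurwitz, the quotient has signature $(0;2,2,2,3)$. So there are $90$ points with stabilizer of order $2$, and each of the $15$ involutions of $A_5$ has $6$ fixed points. These involutions have type $\theta$.
\end{proof}

\subsection{Higher dimension}
Theorem~\ref{thm:criterion} applies to any variety with finitely many automorphisms. For cyclic groups, results of the following kind appear in \cite[\S8]{BVY26}.

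\begin{coro}
Let $\cha k=0$, and let $X$ be a smooth projective variety over $K$, possibly with a marked point $x$. Suppose that the automorphism group of $X$, or of $(X,x)$, is finite. Assume that each automorphism of prime order $p$ has an eigenvalue $\zeta\neq1$ of multiplicity prime to $p$ on one of the spaces $\rH^j(X,\Omega_X^i)$, or on $T_xX$. Then $X$, or $(X,x)$, is defined over its field of moduli.
\end{coro}

\begin{proof}
These spaces are semilinear representations of the group of semilinear automorphisms. By Lemma~\ref{lem:visible} and Theorem~\ref{thm:criterion}, the analogue of \eqref{eq:residue} splits, and Weil descent gives the model.
\end{proof}

\end{document}
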